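\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\con}{\mathfrak c}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title[Three-point liftings and extension operators]{Three-point liftings and extension operators for separable compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under $\MA(\kappa)$, every continuous map from $\beta\omega\sm\omega$ into a separable compact space $K$ of weight at most $\kappa$ is induced by a sequence of measures of the form $\delta_x-\delta_y+\delta_z$. It follows that every countable discrete extension of $K$ admits an extension operator of norm at most three, and that every twisted sum of $c_0$ and $C(K)$ is trivial. The constant is optimal, and either conclusion characterizes separability among compact spaces of weight at most $\kappa$. Consistently with $\MA+\neg\mathrm{CH}$, an arbitrary compact space $K$ satisfies $\Ext(C(K),c_0)=0$ exactly when it is separable and of weight less than $\con$.
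\end{abstract}

\maketitle

\section{Introduction}

Let $\omega^*=\beta\omega\sm\omega$ be the space of free ultrafilters on $\omega$. A sequence $(x_n)$ in a compact space $K$ induces a continuous map $h:\omega^*\to K$ by the formula $h(\cU)=\lim_{n\to\cU}x_n$. For a map of a different kind, take a \emph{real almost chain}: a family $\{A_x:x\in X\}$ of subsets of $\omega$, where $X\sub\bR$ and $A_x\sm A_y$ is finite whenever $x<y$. Let $K_X\sub\{0,1\}^X$ be the compact space of nondecreasing functions, and define $h:\omega^*\to K_X$ by
\begin{equation}\label{eq:chain}
h(\cU)(x)=1\iff A_x\in\cU.
\end{equation}
This map comes from a sequence in $K_X$ only if the almost chain can be turned into a chain by finite changes of its members. An example of Marciszewski \cite[Section 5]{KP23} shows that this may be impossible already when $|X|=\omega_1$. We therefore allow three sequences instead of one.

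\begin{definition}
A \emph{three-point lifting} of a continuous map $h:\omega^*\to K$ is a sequence of triples $(x_n,y_n,z_n)\in K^3$ such that
\[\lim_{n\to\cU}\big(f(x_n)-f(y_n)+f(z_n)\big)=f(h(\cU))\]
for all $f\in C(K)$ and $\cU\in\omega^*$.
\end{definition}

Our main theorem says that, under Martin's axiom, separability and small weight are enough for such a lifting to exist.

\begin{theorem}\label{thm:main}
Assume $\MA(\kappa)$. Let $K$ be a compact space of weight at most $\kappa$ with a countable dense subset $D$. Then every continuous map $h:\omega^*\to K$ has a three-point lifting consisting of points of $D$.
\end{theorem}

Applied to the map \eqref{eq:chain}, this gives the theorem of Avil\'es and Korpalski \cite{AK24} on barely alternating almost chains; see Corollary~\ref{cor:chains}. For general $K$ it has the following consequences.

\begin{theorem}\label{thm:ext}
Assume $\MA(\kappa)$. Let $K$ be a separable compact space of weight at most $\kappa$, and let $L\supseteq K$ be a compact space such that $L\sm K$ is second countable; for instance, $L$ may be any countable discrete extension of $K$. Then there is an extension operator $E:C(K)\to C(L)$ with $\|E\|\le 3$.
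\end{theorem}

\begin{theorem}\label{thm:banach}
Assume $\MA(\kappa)$, and let $Y$ be a Banach space of density at most $\kappa$.
\begin{enumerate}[(a)]
\item If $Y$ is a subspace of $\ell_\infty$, then every operator $T:Y\to\ell_\infty/c_0$ has a lifting $S:Y\to\ell_\infty$ with $\|S\|\le3\|T\|$.
\item $\Ext(Y,c_0)=0$ if and only if $Y$ is isomorphic to a subspace of $\ell_\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:char}
Assume $\MA(\kappa)$. For a compact space $K$ of weight at most $\kappa$, the following are equivalent:
\begin{enumerate}[(i)]
\item $K$ is separable;
\item $\Ext(C(K),c_0)=0$;
\item every countable discrete extension of $K$ admits an extension operator;
\item every countable discrete extension of $K$ admits an extension operator of norm at most three.
\end{enumerate}
\end{theorem}

Under $\MA$, this settles all weights below $\con$. For the remaining weights we use an additional hypothesis:
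\begin{enumerate}
\item[(U)] every Boolean algebra of cardinality at most $\con$ embeds into $P(\omega)/fin$.
\end{enumerate}
Baumgartner, Frankiewicz and Zbierski \cite{BFZ90} proved that (U) is consistent with $\MA+\neg\mathrm{CH}$.

\begin{theorem}\label{thm:large}
Assume \textup{(U)} and $2^{<\con}=\con$. Then $\Ext(C(K),c_0)\neq0$ for every compact space $K$ of weight at least $\con$. Consequently, under $\MA$ and \textup{(U)}, every compact space $K$ satisfies
\[\Ext(C(K),c_0)=0\iff K\text{ is separable and }w(K)<\con.\]
\end{theorem}

The terminology is as follows. Compact spaces are Hausdorff and nonempty, $w(K)$ is the weight of $K$, and $\kappa$ is an infinite cardinal. Banach spaces are real, and operators are linear and bounded. A compact space $L\supseteq K$ is a \emph{countable discrete extension} of $K$ if $L\sm K$ is countably infinite and discrete. An operator $E:C(K)\to C(L)$ is an \emph{extension operator} if $Ef$ extends $f$ for each $f\in C(K)$. A \emph{lifting} of $T:Y\to\ell_\infty/c_0$ is an operator $S:Y\to\ell_\infty$ whose composition with the quotient map is $T$. Finally, $\Ext(Y,c_0)=0$ means that every exact sequence of Banach spaces $0\to c_0\to Z\to Y\to0$ splits, that is, every twisted sum of $c_0$ and $Y$ is trivial.\\

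Avil\'es and Korpalski \cite{AK24} proved Theorem~\ref{thm:ext} for countable discrete extensions of separable compact \emph{lines}, and left open the case of general separable compact spaces, which is related to \cite[Problem 7.1]{KP23}. Theorem~\ref{thm:ext} answers their question with the same constant. The constant cannot be lowered: by \cite[Theorem 5.7]{KP23}, every nonmetrizable separable compact line has a countable discrete extension for which the least norm of an extension operator is three. Some set-theoretic assumption is also needed, since \cite{KP23} gives a separable compact line of weight at most $\con$ with a countable discrete extension that admits no extension operator.

The first nonmetrizable $K$ with $\Ext(C(K),c_0)=0$ were found by Marciszewski and Plebanek \cite{MP18} under $\MA(\omega_1)$. These were $2^{\omega_1}$ and the separable scattered compacta of height three and weight $\omega_1$. Correa and Tausk \cite{CT19} extended the latter result to all finite heights. Both papers depend on a local extension property of the algebra of clopen sets. Whether separability alone suffices was asked in \cite[Problems 5.4 and 10.5]{MP18}, and Theorem~\ref{thm:char} gives a positive answer.

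When $\con=\omega_1$, Theorem~\ref{thm:large} is the theorem of Avil\'es, Marciszewski and Plebanek \cite[Theorem 5.8]{AMP20} that CH implies $\Ext(C(K),c_0)\ne0$ for all nonmetrizable $K$. We have not been able to remove (U) from Theorem~\ref{thm:large}, and (U) does not follow from $\MA$, as it fails under the Open Colouring Axiom \cite{DH00}. So we leave open whether $\MA$ alone, or even ZFC, rules out a space $K$ of weight at least $\con$ with $\Ext(C(K),c_0)=0$; see \cite[Problem 1.2]{AMP20}.\\

Theorem~\ref{thm:main} is proved in Section~\ref{sec:forcing} and Theorem~\ref{thm:ext} in Section~\ref{sec:ext}. Section~\ref{sec:twisted} deals with Theorems~\ref{thm:banach} and~\ref{thm:char}, and Section~\ref{sec:large} with Theorem~\ref{thm:large}.

\section{Three-point liftings}\label{sec:forcing}

Forcing a sequence of measures by its finite initial segments is the method of \cite[Section 4]{MP18}, and the measures $\delta_x-\delta_y+\delta_z$ were used for compact lines in \cite{KP23,AK24}. What is new here is the proof of the chain condition, in which two conditions are amalgamated with the help of a third. The third condition is supplied by the following lemma, whose proof uses the familiar dichotomy behind the Erd\H os--Dushnik--Miller theorem.

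\begin{lemma}\label{lem:colour}
Let $\chi$ be a colouring of the pairs $\alpha<\beta<\omega_1$ with finitely many colours. There are an uncountable set $J\sub\omega_1$ and a finite set $A$ of ordinals below $\min J$ such that, for all $\beta<\gamma$ in $J$, some $\alpha\in A$ satisfies
\[\chi(\alpha,\beta)=\chi(\alpha,\gamma)=\chi(\beta,\gamma).\]
\end{lemma}

\begin{proof}
Let the colours be $0,\dots,r-1$. We define uncountable sets $\omega_1=J_0\supseteq J_1\supseteq\dots\supseteq J_r$. Given $J_i$, suppose first that for some $\alpha_i\in J_i$ the set
\[\{\beta\in J_i:\beta>\alpha_i,\ \chi(\alpha_i,\beta)=i\}\]
is uncountable. Then we take this set as $J_{i+1}$ and put $\alpha_i$ into $A$. Otherwise, each element of $J_i$ is joined by colour $i$ to only countably many elements of $J_i$. By recursion we then choose an uncountable $J_{i+1}\sub J_i$ containing no pair of colour $i$.

Let $J=J_r$. If $\beta<\gamma$ are in $J$ and $\chi(\beta,\gamma)=i$, then the first alternative occurred at step $i$, and $\alpha=\alpha_i$ is as required.
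\end{proof}

Fix $K$, $D$ and $h$ as in Theorem~\ref{thm:main}. For each $f\in C(K)$, choose a sequence $\hat f\in\ell_\infty$ such that
\[\lim_{n\to\cU}\hat f(n)=f(h(\cU))\quad\text{for all }\cU\in\omega^*.\]
The choice need not be linear. We regard a finite list $F=(f_1,\dots,f_k)$ of elements of $C(K)$ as a map $F:K\to\bR^k$, and we write $\hat F(n)=(\hat f_1(n),\dots,\hat f_k(n))$. The spaces $\bR^k$ always carry the maximum norm.

\begin{lemma}\label{lem:close}
For every finite list $F$ we have $\lim_n\dist(\hat F(n),F(K))=0$.
\end{lemma}

\begin{proof}
For each $\cU\in\omega^*$, the limit $\lim_{n\to\cU}\hat F(n)=F(h(\cU))$ belongs to $F(K)$. So the distances tend to zero along every free ultrafilter.
\end{proof}

For a triple $t=(x,y,z)\in K^3$, put $f[t]=f(x)-f(y)+f(z)$. We say that $t$ \emph{fits} a finite set $F\sub C(K)$ \emph{at} $n$ if
\[|f[t]-\hat f(n)|<8\quad\text{for all }f\in F.\]
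This is an open condition on $t$, so if some triple fits $F$ at $n$, then some triple from $D^3$ does. The value $8$ has no significance, because the error will be removed by homogeneity.

As in \cite{Fr84}, stronger conditions are the larger ones. The partial order is
\begin{align*}
\bP=\{(s,F):\ & s\text{ is a finite sequence of elements of }D^3,\\
& F\sub C(K)\text{ is finite and nonempty},\\
& \dist(\hat F(n),F(K))\le1\text{ for all }n\ge|s|\},
\end{align*}
where $(s,F)\le(s',F')$ means that $s'$ extends $s$, that $F\sub F'$, and that $s'(n)$ fits $F$ at $n$ whenever $|s|\le n<|s'|$. This relation is clearly transitive, and $\bP\neq\emptyset$ by Lemma~\ref{lem:close}. The proof has two parts:
\begin{enumerate}[a)]
\item $\bP$ has property K, that is, every uncountable subset of $\bP$ contains an uncountable set of pairwise compatible conditions;
\item a filter meeting $\kappa$ suitable dense sets gives a three-point lifting of $h$.
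\end{enumerate}
In particular, $\MA(\kappa)$ is needed only for partial orders with property K.\\

a) We first observe that two conditions $(s,F)$ and $(s,G)$ are compatible provided that
\begin{equation}\label{eq:fit}
\text{for every }n\ge|s|\text{, some triple fits }F\cup G\text{ at }n.
\end{equation}
Indeed, put $H=F\cup G$. By Lemma~\ref{lem:close} there is $m\ge|s|$ such that $\dist(\hat H(n),H(K))\le1$ for $n\ge m$. Prolong $s$ to a sequence $s'$ of length $m$, using triples from $D^3$ that fit $H$. Then $(s',H)$ is above both conditions.

Now let $(s_\alpha,F_\alpha)$, $\alpha<\omega_1$, be conditions. Since $D$ is dense, there are finite sets $D_\alpha\sub D$ such that each point of $F_\alpha(K)$ is within distance $1$ of $F_\alpha(D_\alpha)$. After thinning out and reindexing, we may suppose that:
\begin{enumerate}[$\bullet$]
\item all $s_\alpha$ are equal to one sequence $s$;
\item all $F_\alpha$ have the same size $k$ and, after fixing enumerations, they map $K$ into the same cube $[-M,M]^k$;
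\item all $D_\alpha$ are equal to one set $D'$;
\item $\|F_\alpha(d)-F_\beta(d)\|\le1$ for all $d\in D'$ and all $\alpha,\beta$.
\end{enumerate}
For $\alpha<\beta$ consider the compact set
\[R_{\alpha\beta}=\{(F_\alpha(x),F_\beta(x)):x\in K\}\sub[-M,M]^{2k}.\]
Partition $[-M,M]^{2k}$ into finitely many pieces of diameter at most $1$, and let $\chi(\alpha,\beta)$ be the family of those pieces that meet $R_{\alpha\beta}$. If $\chi(\alpha,\beta)=\chi(\alpha',\beta')$, then every point of $R_{\alpha\beta}$ is within distance $1$ of $R_{\alpha'\beta'}$.

Let $J$ and $A$ be given by Lemma~\ref{lem:colour}. As $A$ is finite, Lemma~\ref{lem:close} provides for each $\beta\in J$ a number $N_\beta\ge|s|$ such that
\begin{equation}\label{eq:tail}
\dist\big((\hat F_\alpha(n),\hat F_\beta(n)),R_{\alpha\beta}\big)\le1\quad\text{for all }\alpha\in A\text{ and }n\ge N_\beta.
\end{equation}
Shrinking $J$ to an uncountable subset, we may suppose that $N_\beta=N$ for all $\beta\in J$, and that
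\begin{equation}\label{eq:head}
\|\hat F_\beta(n)-\hat F_\gamma(n)\|\le1\quad\text{for all }\beta,\gamma\in J\text{ and }n<N.
\end{equation}

We claim that \eqref{eq:fit} holds for $F_\beta$ and $F_\gamma$ whenever $\beta<\gamma$ are in $J$. Fix $n\ge|s|$ and write
\[b=\hat F_\beta(n),\qquad c=\hat F_\gamma(n),\qquad \Phi=(F_\beta,F_\gamma):K\to\bR^{2k}.\]
Thus $\Phi(K)=R_{\beta\gamma}$, and we need $x,y,z\in K$ such that
\[\|\Phi(x)-\Phi(y)+\Phi(z)-(b,c)\|<8.\]
Since $(s,F_\beta)\in\bP$, the point $b$ is within distance $1$ of $F_\beta(K)$. So there is $z\in D'$ with $\|F_\beta(z)-b\|\le2$. Then $\|F_\gamma(z)-b\|\le3$, and hence
\begin{equation}\label{eq:diag}
\|\Phi(z)-(b,b)\|\le3.
\end{equation}
If $n<N$, then \eqref{eq:head} gives $\|\Phi(z)-(b,c)\|\le4$, and we take $x=y=z$.

If $n\ge N$, choose $\alpha\in A$ with $\chi(\alpha,\beta)=\chi(\alpha,\gamma)=\chi(\beta,\gamma)$, and let $a=\hat F_\alpha(n)$. By \eqref{eq:tail}, the point $(a,c)$ is within distance $1$ of $R_{\alpha\gamma}$, and $(a,b)$ is within distance $1$ of $R_{\alpha\beta}$. Because the three colours agree, both points are within distance $2$ of $R_{\beta\gamma}$. So there are $x,y\in K$ with
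\[\|\Phi(x)-(a,c)\|\le2,\qquad\|\Phi(y)-(a,b)\|\le2.\]
Together with \eqref{eq:diag} and the identity
\[(b,c)=(a,c)-(a,b)+(b,b),\]
this gives $\|\Phi(x)-\Phi(y)+\Phi(z)-(b,c)\|\le7$. The claim follows, and the conditions indexed by $J$ are pairwise compatible.\\

b) For $f\in C(K)$ and $m\in\omega$, the set
\[\mathcal D_{f,m}=\{(s,F)\in\bP:f\in F,\ |s|\ge m\}\]
is dense. To see this, take $(s,F)\in\bP$ and put $H=F\cup\{f\}$. Choose $m'\ge\max(m,|s|)$ such that $\dist(\hat H(n),H(K))\le1$ for $n\ge m'$. For every $n\ge|s|$, the definition of $\bP$ shows that some triple $(x,x,x)$ fits $F$ at $n$. So we can prolong $s$ to a sequence $s'$ of length $m'$ by triples from $D^3$ that fit $F$. Then $(s,F)\le(s',H)\in\mathcal D_{f,m}$.

Since $w(K)\le\kappa$, there is a norm dense set $\cF\sub C(K)$ of size at most $\kappa$. By $\MA(\kappa)$, some filter $\mathcal G\sub\bP$ meets $\mathcal D_{f,m}$ for all $f\in\cF$ and $m\in\omega$. The first coordinates of its elements combine into an infinite sequence $(t_n)$ in $D^3$. If $(s,F)\in\mathcal G$ and $n\ge|s|$, then $(s,F)$ has an extension in $\mathcal G$ whose first coordinate has length greater than $n$, so $t_n$ fits $F$ at $n$. Thus each $f\in\cF$ satisfies $|f[t_n]-\hat f(n)|<8$ for all but finitely many $n$.

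Fix $\cU\in\omega^*$. The continuous linear functional
\[f\longmapsto\lim_{n\to\cU}f[t_n]-f(h(\cU))\]
is bounded by $8$ in absolute value on $\cF$, hence on the whole of $C(K)$. It is therefore zero. So $(t_n)$ is a three-point lifting of $h$, and Theorem~\ref{thm:main} is proved.

\section{Extension operators for separable compact spaces}\label{sec:ext}

Before turning to Theorem~\ref{thm:ext}, we check that Theorem~\ref{thm:main} contains the main combinatorial result of \cite{AK24}.

\begin{corollary}[Avil\'es and Korpalski]\label{cor:chains}
Assume $\MA(\kappa)$, and let $\{A_x:x\in X\}$ be a real almost chain with $|X|\le\kappa$. There are sets $B_x$, each differing from $A_x$ by a finite set, such that $B_{x_1}\cap B_{x_3}\sub B_{x_2}\cup B_{x_4}$ whenever $x_1<x_2<x_3<x_4$.
\end{corollary}

\begin{proof}
The space $K_X$ has weight at most $\kappa$, and the indicator functions of the sets $X\cap(q,\infty)$, $q\in\mathbb Q$, are dense in it. Let $(u_n,v_n,w_n)$ be a three-point lifting of the map \eqref{eq:chain}, and put $g_n=u_n-v_n+w_n:X\to\mathbb Z$. Testing the lifting on the evaluation at $x$, we get $g_n(x)=1_{A_x}(n)$ for all but finitely many $n$. Let $B_x=\{n:g_n(x)\ge1\}$. If $n$ belonged to $B_{x_1}\cap B_{x_3}$ but not to $B_{x_2}\cup B_{x_4}$, we would have
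\[v_n(x_1)<v_n(x_2)\le v_n(x_3)<v_n(x_4),\]
which is impossible because $v_n$ takes only two values.
\end{proof}

If $L=K\cup\omega$ is a countable discrete extension, Theorem~\ref{thm:ext} follows at once. One takes a three-point lifting of the map $\cU\mapsto\lim_{n\to\cU}n\in K$ and puts
\[Ef(n)=f(x_n)-f(y_n)+f(z_n).\]
For the general case we combine this formula with a partition of unity, as in the Borsuk--Dugundji theorem.

Let $K\sub L$ be as in Theorem~\ref{thm:ext}, and put $U=L\sm K$. If $U$ is compact, then $K$ is a retract of $L$ and there is an extension operator of norm one. So we assume that $U$ is not compact. Note that $w(L)\le\kappa$, since $L$ has a network of size at most $\kappa$, and weight and network weight coincide for compact spaces.

\begin{lemma}\label{lem:cover}
There is a locally finite cover $(V_n)_{n\in\omega}$ of $U$ by nonempty open sets with compact closures in $U$, such that $\lim_n\osc(g,V_n)=0$ for every $g\in C(L)$.
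\end{lemma}

\begin{proof}
The space $U$ is locally compact and second countable. Fix a compatible metric on $U$ and a locally finite cover $(W_m)_{m\in\omega}$ of $U$ by nonempty open sets with compact closures in $U$. Let $\cF\sub C(L)$ be a dense set of size at most $\kappa$. By uniform continuity, for each $g\in\cF$ and $m\in\omega$ there is an integer $r_g(m)\ge1$ such that $g$ oscillates by at most $2^{-m}$ on any subset of $W_m$ of diameter at most $1/r_g(m)$.

By $\MA(\kappa)$, there is a sequence $r$ of positive integers that eventually dominates every $r_g$. Write each $W_m$ as a finite union of nonempty open sets of diameter at most $1/r(m)$, and let $(V_n)$ list all the sets so obtained. Then $\osc(g,V_n)\to0$ for $g\in\cF$, and by density for all $g\in C(L)$.
\end{proof}

Pick points $p_n\in V_n$. A compact subset of $U$ meets only finitely many $V_n$, so $h(\cU)=\lim_{n\to\cU}p_n$ defines a continuous map $h:\omega^*\to K$. Let $(t_n)$ be a three-point lifting of $h$, and let $(\psi_n)$ be a partition of unity on $U$ with $\psi_n=0$ outside $V_n$. For $f\in C(K)$ define
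\[Ef=f\ \text{ on }K,\qquad Ef=\sum_n f[t_n]\,\psi_n\ \text{ on }U.\]
Then $E$ is linear, $|Ef|\le3\|f\|$, and $Ef$ is continuous on the open set $U$.

It remains to prove continuity at the points of $K$. Let $g\in C(L)$ be any extension of $f$. The sequences $f[t_n]$ and $g(p_n)$ have the same limit along every free ultrafilter, so
\[\varepsilon_n=|f[t_n]-g(p_n)|+\osc(g,V_n)\longrightarrow0.\]
For $p\in U$ we have $|Ef(p)-g(p)|\le\max\{\varepsilon_n:p\in V_n\}$. Given $\varepsilon>0$, let $Z$ be the union of the closures of the finitely many $V_n$ with $\varepsilon_n>\varepsilon$. Then $Z$ is a compact subset of $U$, and $|Ef-g|\le\varepsilon$ on the neighbourhood $L\sm Z$ of $K$. Since $Ef-g$ vanishes on $K$, it is continuous at every point of $K$, and so is $Ef$. This proves Theorem~\ref{thm:ext}.

\section{Twisted sums with $c_0$}\label{sec:twisted}

We identify $\ell_\infty/c_0$ with $C(\omega^*)$, and $C(K)^*$ with the space $M(K)$ of signed Radon measures on $K$. We need two known facts. For the first, see \cite[Theorem 3.1]{AMP20}.

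\begin{lemma}\label{lem:ext}
A Banach space $Y$ satisfies $\Ext(Y,c_0)=0$ if and only if every operator $Y\to\ell_\infty/c_0$ has a lifting.
\end{lemma}

The second is the version for Martin's axiom of Parovi\v cenko's theorem, see \cite{DP80}. We include a proof to show that $\MA(\kappa)$ suffices.

\begin{lemma}\label{lem:image}
Under $\MA(\kappa)$, every compact space $K$ of weight at most $\kappa$ is a continuous image of $\omega^*$.
\end{lemma}

\begin{proof}
Suppose that $K\sub[0,1]^\kappa$, and write $K|a$ for the projection of $K$ to a set $a$ of coordinates. A condition consists of a finite set $a\sub\kappa$ and a finite sequence $(\xi_n)_{n<N}$ of rational points of $[0,1]^a$. A condition $(a',(\xi'_n)_{n<N'})$ is stronger if $a\sub a'$, $N\le N'$, $\xi_n'|a=\xi_n$ for $n<N$, and $\dist(\xi_n'|a,K|a)<2^{-n}$ for $N\le n<N'$. Two conditions with the same $N$ that agree on their common coordinates are compatible, so this order is ccc by the $\Delta$-system lemma.

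Let $\eta<\kappa$, let $m\in\omega$, and let $V$ be a basic open box with rational endpoints that meets $K$. Consider the conditions such that $a$ contains $\eta$ and the coordinates on which $V$ depends, and $\xi_n\in V|a$ for some $n\ge m$. They form a dense set: enlarge $a$, extend the old points arbitrarily, and add new points close to a point of $V\cap K$. A filter meeting these $\kappa$ dense sets gives a sequence $(\xi_n)$ in $[0,1]^\kappa$ whose set of cluster points is exactly $K$. Then $\cU\mapsto\lim_{n\to\cU}\xi_n$ maps $\omega^*$ onto $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
Let $K$ be the unit ball of $Y^*$ with the weak$^*$ topology. It is a compact space of weight at most $\kappa$.

(a) By the Hahn--Banach theorem, the rational absolutely convex combinations of the coordinate functionals of $\ell_\infty$, restricted to $Y$, are dense in $K$. So $K$ is separable. We may suppose that $\|T\|=1$. Let $(\varphi^0_n,\varphi^1_n,\varphi^2_n)$ be a three-point lifting of the continuous map $h:\omega^*\to K$ given by $h(\cU)=T^*\delta_\cU$. Put
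\[Sy=\big(\varphi^0_n(y)-\varphi^1_n(y)+\varphi^2_n(y)\big)_{n\in\omega}.\]
Then $\|S\|\le3$. Each $y\in Y$ is a continuous function on $K$, so $\lim_{n\to\cU}Sy(n)=Ty(\cU)$ for all $\cU\in\omega^*$. Thus $S$ lifts $T$.

(b) If $Y$ is isomorphic to a subspace of $\ell_\infty$, then $\Ext(Y,c_0)=0$ by (a) and Lemma~\ref{lem:ext}. For the converse we argue as in \cite[Corollary 4.1]{AMP20}. By Lemma~\ref{lem:image}, $Y\sub C(K)$ embeds isometrically into $C(\omega^*)$, and any lifting of this embedding is an isomorphic embedding into $\ell_\infty$.
\end{proof}

The constant in (a) is also optimal when $\kappa\ge\omega_1$. Take a separable compact line $K$ of weight $\omega_1$ and a countable discrete extension $L=K\cup\omega$ with no extension operator of norm less than three. Any lifting $S$ of the natural operator $C(K)\to\ell_\infty/c_0$, which has norm one, defines an extension operator of norm $\|S\|$. Hence $\|S\|\ge3$.

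\begin{proof}[Proof of Theorem~\ref{thm:char}]
Theorem~\ref{thm:ext} gives (i)$\Rightarrow$(iv), and (iv)$\Rightarrow$(iii) is trivial. If $K$ is separable, then $C(K)$ embeds isometrically into $\ell_\infty$, so Theorem~\ref{thm:banach} gives (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii), note that a countable discrete extension $L$ yields an exact sequence $0\to c_0\to C(L)\to C(K)\to0$, and a right inverse of the restriction map is an extension operator.

For (iii)$\Rightarrow$(i) we use an observation of Kubi\'s, recorded in \cite[Section 2]{MP18}. By Lemma~\ref{lem:image} and \cite[3.5.13]{En89}, $K$ is the remainder of a compactification $L$ of $\omega$. Let $E:C(K)\to C(L)$ be an extension operator, and put $\mu_n=E^*\delta_n$. If $V\sub K$ is open and nonempty, take a nonzero $f\in C(K)$ vanishing outside $V$. As $\omega$ is dense in $L$, there is $n$ with $\mu_n(f)=Ef(n)\ne0$, and so $|\mu_n|(V)>0$. Thus the finite measure $\sum_n2^{-n}|\mu_n|$ is strictly positive, and $K$ is ccc. Under $\MA(\kappa)$, every ccc compact space of weight at most $\kappa$ is separable; see \cite{HJ71,Fr84}.
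\end{proof}

\section{Compact spaces of large weight}\label{sec:large}

In this section we assume (U) and $2^{<\con}=\con$. The latter implies that $\con$ is regular. Since $\MA$ implies $2^{<\con}=\con$, the second assertion of Theorem~\ref{thm:large} follows from the first together with Theorem~\ref{thm:char}.

Two kinds of obstruction to $\Ext(C(K),c_0)=0$ are known from earlier work. One comes from multiple gaps \cite{AT11} and related almost disjoint families, as in \cite{CT16,MP18}. The other is a counting argument, as in \cite[Section 4]{AMP20}. We show that under our hypotheses one of them is always available.

The subsets of $\con$ that are bounded or have bounded complement form an algebra $\mathfrak A$ of cardinality $\con$. Fix an embedding $j:\mathfrak A\to P(\omega)/fin$; this is our only use of (U). For $\alpha<\con$, let $S_\alpha\sub\omega$ be a representative of $j(\{\alpha\})$. Each $S_\alpha$ is infinite.

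\begin{definition}
A family $(\nu_\alpha)_{\alpha<\con}$ in the unit ball of $M(K)$ is \emph{vanishing} if, for each $f\in C(K)$, we have $\nu_\alpha(f)=0$ for all sufficiently large $\alpha<\con$.
\end{definition}

\begin{lemma}\label{lem:realize}
Suppose that $\Ext(C(K),c_0)=0$. For every vanishing family $(\nu_\alpha)$ there is a bounded sequence $(\mu_n)$ in $M(K)$ such that
\[\lim_{n\in S_\alpha}\mu_n(f)=\nu_\alpha(f)\quad\text{for all }f\in C(K)\text{ and }\alpha<\con.\]
\end{lemma}

\begin{proof}
Let $W\sub\ell_\infty(\con)$ be the closed linear span of the indicator functions of the members of $\mathfrak A$. It contains every bounded function with bounded support. The embedding $j$ induces an operator $I:W\to\ell_\infty/c_0$. For $w\in W$, every representative of $Iw$ converges to $w(\alpha)$ along $S_\alpha$: this is clear for indicator functions, and it passes to linear combinations and uniform limits. By Lemma~\ref{lem:ext}, the operator $f\mapsto I\big((\nu_\alpha(f))_{\alpha<\con}\big)$ has a lifting $C(K)\to\ell_\infty$. Its coordinate functionals are the required measures.
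\end{proof}

Vanishing families are obtained from the following theorem of Juh\'asz \cite{Ju93}: if $\lambda$ is regular and uncountable, then every compact space of weight at least $\lambda$ has a closed subspace $H$ with $\lambda\le w(H)\le2^{<\lambda}$.

\begin{lemma}\label{lem:vanishing}
If $H\sub K$ is closed and $w(H)\ge\con$, then there is a vanishing family of measures of norm one concentrated on $H$.
\end{lemma}

\begin{proof}
By Juh\'asz's theorem we may suppose that $w(H)=\con$, so that $C(H)$ has density $\con$. Let $\{g_\xi:\xi<\con\}$ be dense in $C(H)$. For each $\alpha<\con$, the closed span of $\{g_\xi:\xi<\alpha\}$ is a proper subspace, so it is annihilated by some $\nu_\alpha\in M(H)$ of norm one. As $\con$ has uncountable cofinality, each element of $C(H)$ belongs to one of these subspaces. Hence $(\nu_\alpha)$ is vanishing.
\end{proof}

We now prove Theorem~\ref{thm:large}. Suppose, towards a contradiction, that $w(K)\ge\con$ and $\Ext(C(K),c_0)=0$. Let $P$ be the set of points of $K$ that have no closed neighbourhood of weight less than $\con$. A compact subset of $K\sm P$ is covered by finitely many closed sets of weight less than $\con$, so it has weight less than $\con$.\\

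Case 1. $P$ is infinite. Then there are pairwise disjoint open sets $V_i\sub K$, $i\in\omega$, each of which meets $P$. Each $V_i$ contains a closed set of weight at least $\con$. By Lemma~\ref{lem:vanishing}, there are vanishing families $(\nu_\alpha^i)_{\alpha<\con}$ with $|\nu^i_\alpha|(V_i)=1$.

Enumerate as $(C_0^\alpha,\dots,C^\alpha_{k_\alpha})$, $\alpha<\con$, all finite sequences of subsets of $\omega$ with empty intersection. For each $\alpha$ we can choose $i(\alpha)\le k_\alpha$ such that
\begin{equation}\label{eq:diagonal}
S_\alpha\sm C^\alpha_{i(\alpha)}\text{ is infinite}.
\end{equation}
The family $\nu_\alpha=\nu_\alpha^{i(\alpha)}$ is vanishing, because $\con$ has uncountable cofinality. Let $(\mu_n)$ be given by Lemma~\ref{lem:realize}, and let $k$ be an integer with $\|\mu_n\|\le k$ for all $n$. The sets
\[C_i=\{n:|\mu_n|(V_i)>1/2\},\qquad i=0,\dots,2k,\]
have empty intersection, since the $V_i$ are disjoint. So they form the $\alpha$-th sequence of our enumeration for some $\alpha$. Put $i=i(\alpha)$, and choose $f\in C(K)$ vanishing outside $V_i$ with $\|f\|\le1$ and $\nu_\alpha(f)>1/2$. Then $\mu_n(f)>1/2$, and hence $n\in C_i$, for all but finitely many $n\in S_\alpha$. This contradicts \eqref{eq:diagonal}.\\

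Case 2. $P$ is finite. Take a vanishing family $(\nu_\alpha)$ of measures of norm one, and functions $f_\alpha\in C(K)$ with $\nu_\alpha(f_\alpha)\neq0$. Let $\pi:K\to\bR^\con$ be the map with coordinates $f_\alpha$, and let $Q=\pi(K)$.

We claim that $|M(Q)|\le\con$. Since $w(Q)\le\con$, there is a family $\mathcal N$ of at most $\con$ compact subsets of $Q\sm\pi(P)$ whose interiors cover $Q\sm\pi(P)$. Each $N\in\mathcal N$ is a continuous image of the compact set $\pi^{-1}(N)\sub K\sm P$. So $w(N)<\con$, and $2^{<\con}=\con$ gives $|M(N)|\le\con$. By inner regularity, every measure on $Q$ is concentrated on the union of the finite set $\pi(P)$ and countably many members of $\mathcal N$. It is determined by these sets and its restrictions to them, so $|M(Q)|\le\con^\omega=\con$.

For each $A\sub\con$, apply Lemma~\ref{lem:realize} to the vanishing family $(1_A(\alpha)\nu_\alpha)_{\alpha<\con}$. We obtain a sequence $(\mu^A_n)$ such that
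\[A=\Big\{\alpha<\con:\lim_{n\in S_\alpha}\mu_n^A(f_\alpha)\ne0\Big\}.\]
The number $\mu^A_n(f_\alpha)$ is the integral of the $\alpha$-th coordinate function with respect to the image of $\mu_n^A$ under $\pi$. So $A$ is determined by the sequence of these images, which is an element of $M(Q)^\omega$. It follows that $2^\con\le|M(Q)|^\omega\le\con$. This contradiction completes the proof of Theorem~\ref{thm:large}.

\end{document}
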